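\documentclass[11pt]{amsart}
\usepackage[margin=2.75cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,hyperref}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\OO}{\mathcal O}
\newcommand{\VZ}{\mathcal{V\!Z}}
\newcommand{\Mcal}{\mathcal M}
\newcommand{\Lcal}{\mathcal L}
\newcommand{\Vcal}{\mathcal V}
\newcommand{\Qcal}{\mathcal Q}
\newcommand{\Rcal}{\mathcal R}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fU}{\mathfrak U}
\newcommand{\fW}{\mathfrak W}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\cen}{\mathrm{cen}}
\newcommand{\Log}{\mathcal{L}og}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\vir}{vir}
\DeclareMathOperator{\Spec}{Spec}

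\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\title[Reduced relative maps in genus one]{Reduced relative maps in genus one:\\ Schiffer variations {\it \&} theta divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the two main theorems of Battistella, Nabijou and Ranganathan on reduced relative Gromov--Witten theory in genus one. The logarithmic smoothness of their moduli space reduces to a statement about a single section of a line bundle, which follows from one Schiffer variation. The same description by sections gives closed formulas for the classes of the relative and rubber spaces, in terms of a theta divisor. Their reconstruction theorem then follows by shrinking the contraction radius to zero, with no induction on tangency.
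\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\noindent A map from a curve to projective space is a line bundle together with a tuple of sections. In genus zero the sections move in a vector bundle, which accounts both for the smoothness of the space of stable maps and for the quantum Lefschetz theorem.

In genus one the space of sections jumps when an elliptic subcurve is contracted. Vakil and Zinger repaired this by blowing up the main component \cite{VZ}. Hu and Li described the blowup by local equations \cite{HL}, and Ranganathan, Santos-Parker and Wise interpreted it through contractions to Smyth's elliptic singularities \cite{RSPW,Smy}. The resulting invariants are called \textbf{reduced}. Battistella, Nabijou and Ranganathan \cite{BNR} extended the reduced theory to curves with prescribed tangency along a very ample divisor, proving a desingularisation theorem and a reconstruction theorem. We derive both from the description by sections.

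\subsection{Results} We work over $\CC$. Fix the hyperplane $H=\{z_0=0\}\subseteq\PP^m$ and a vector $\alpha\in\Z_{\geq0}^n$ with sum $d>0$. Let $\Mcal^\circ_{1,\alpha}(\PP^m|H,d)$ be the stack of maps $f$ from smooth $n$-pointed genus one curves with $f^*H=\sum\alpha_ix_i$. The compactification below is the one defined in \cite{BNR}; we recall it in \S\ref{s:moduli}.

\begin{thmA}[{\cite[Theorem A]{BNR}}]
The stack $\VZ_{1,\alpha}(\PP^m|H,d)$ of centrally aligned maps to expansions which factor completely is proper, Deligne--Mumford and logarithmically smooth. It has the expected dimension $md+n$, and $\Mcal^\circ_{1,\alpha}(\PP^m|H,d)$ is open and dense in it. Each of its points gives a commutative diagram
\[
\begin{tikzcd}
\wt C\ar[r] & \ol C_F\ar[r]\ar[d] & \ol C_B\ar[d]\\
& \PP^m[s]\ar[r] & \PP^m.
\end{tikzcd}
\]
Here $\wt C$ is a nodal genus one curve mapping logarithmically to an expansion $\PP^m[s]$, the curves $\ol C_F$ and $\ol C_B$ are Gorenstein of genus one, and neither vertical map contracts a genus one subcurve.
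\end{thmA}

\begin{thmB}[{\cite[Theorem B]{BNR}}]
Let $Y$ be a smooth very ample divisor in a smooth projective variety $X$. An explicit recursive algorithm takes the genus zero and reduced genus one invariants of $X$, and returns:
\begin{enumerate}
\item the restricted reduced genus one invariants of $Y$;
\item the reduced genus one relative invariants of $(X,Y)$;
\item the restricted reduced genus one rubber invariants of $\PP_Y(\mathrm N_{Y|X}\oplus\OO_Y)$.
\end{enumerate}
\end{thmB}

The two results are linked by a closed formula (Theorem~\ref{t:classes}). On a logarithmic blowup of the absolute space, the class of the relative space is
\begin{equation}\label{e:intro}
(\Theta-\vartheta)\cdot\sum_{j=0}^{d-1}(-\Psi)^j\,c_{d-1-j}(\Vcal).
\end{equation}
Here $\Vcal$ is the bundle of sections on the contracted curve, $\Theta$ is a theta divisor, $\vartheta$ is an explicit boundary divisor, and $\Psi$ equals $\alpha_1\psi_1+\ev_1^*H$ up to another explicit boundary divisor.

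\subsection{Context and techniques} We know of two earlier proofs of Theorem A. The original one starts from the smoothness of the absolute space \cite{RSPW}, identifies the obstruction to lifting an absolute map to a logarithmic one, and removes it by a surjectivity statement modelled on \cite{RSPW2}. Zheng \cite{Zhe} gave a shorter argument, valid for more general pairs, by reduction to the smoothness theorem for toric targets \cite[Theorem B]{RSPW2}.

The proof in \S\ref{s:one} uses neither smoothness theorem, and no obstruction theory. Beyond the constructions needed to define the space, it consists of Hartogs extension, one vanishing lemma and one derivative. The point is to treat the coordinates of the map asymmetrically. The first coordinate is subject to a single equation, whose differential is visibly nonzero. Once chosen, this coordinate trivialises the line bundle near the contracted subcurve, and the other coordinates move freely in a vector bundle.

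The original proof of Theorem B follows Gathmann \cite{Ga} in raising the tangency one step at a time. It classifies the boundary divisors which appear, proves a splitting formula for each of four types, and runs a nested induction through all three kinds of invariants. We replace this by \eqref{e:intro} and one comparison of virtual classes (Theorem~\ref{t:compare}). Our algorithm is therefore different from theirs, and we do not recover their description of the boundary.

Several ingredients are borrowed. The use of sections as coordinates follows Hu--Li \cite{HL}. Lemmas~\ref{l:vanish}, \ref{l:descent} and~\ref{l:hodge} are versions of known facts \cite{RSPW,Smy,Vis}, and we include their proofs. The idea that an obstruction can be removed by moving the curve is present in \cite{BNR,RSPW2}; the variation we use is Schiffer's \cite[Chapter XI]{ACG}. The theta divisor and the subdivision in \S\ref{s:two} come from the theory of the double ramification cycle \cite{Hain,Hol,HMPPS,MW}, and $\Psi$ is the class of the line bundle used in \cite{BNR,Ga}. The Euler class formula for maps to $Y$ goes back to \cite{LZ,VZ}. Theorem~\ref{t:compare} is a version of Zinger's comparison of standard and reduced invariants \cite{Zin}; see \cite{CM,LO} for algebraic approaches. Its proof, by varying the radius, uses the observation of \cite[\S4]{BNR} that factoring through an elliptic singularity is the vanishing of a tangent vector.

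\section{Constructions and logarithmic smoothness}\label{s:one}

\noindent Logarithmic structures are fine and saturated. We use Olsson's stack $\Log$ of logarithmic structures: a logarithmic stack is logarithmically smooth if and only if its map to $\Log$ is smooth \cite{Ols}. Such a stack is normal, and its \textbf{interior}, where the logarithmic structure is trivial, is dense.

\subsection{Curves and contractions} Let $\pi\colon C\to S$ be a logarithmic curve of genus one. A section $\varphi$ of $\ol M_C^{\mathrm{gp}}$ is a piecewise linear function, with integer slopes, on the tropicalisations of the fibres. It determines a line bundle $\OO(\varphi)$, with a canonical section if $\varphi\geq0$. On a normalised component $C_v$ of a geometric fibre there is an isomorphism, canonical up to a scalar,
\begin{equation}\label{e:slopes}
\OO(\varphi)|_{C_v}\cong\OO_{C_v}\Big(\sum_x a_x\,x\Big),
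\end{equation}
where $a_x$ is the outgoing slope of $\varphi$ at the special point $x$ \cite[Proposition 2.4.1]{RSPW}. We use \eqref{e:slopes} to view sections of $\OO(\varphi)$ as rational functions on $C_v$.

The \textbf{core} of a genus one curve is its minimal subcurve of genus one. Let $\lambda(v)\in\ol M_S$ be the distance from the vertex $v$ to the core. A section $\delta$ of $\ol M_S$ is a \textbf{radius} if, in every geometric fibre, it is comparable with all the $\lambda(v)$, and the values $\lambda(v)<\delta$ are totally ordered. One then calls $(C,\delta)$ \textbf{centrally aligned}. All our radii satisfy $\delta\leq\lambda(v)$ for some $v$. Subdividing along the circle $\lambda=\delta$ gives a nodal curve $\wt C\to C$. The \textbf{disc} of a fibre of $\wt C$ is the union of the components with $\lambda<\delta$.

The moduli problem is defined using the following construction \cite[\S\S3--4]{RSPW}; see also \cite[Theorem 1.1]{Boz}. There is a contraction
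\[\tau\colon\wt C\to\ol C,\]
compatible with base change, onto a flat proper family $\ol\pi\colon\ol C\to S$ of reduced Gorenstein curves of genus one. It sends each nonempty disc to an elliptic singularity and is an isomorphism elsewhere. The core of a fibre of $\ol C$ consists of the components with $\lambda=\delta$, and its dualising sheaf is trivial. The rest of the fibre consists of rational trees, each attached at one node \cite{RSPW,Smy}.

\subsection{Vanishing and descent}

\begin{lemma}\label{l:vanish}
Let $M$ be a line bundle on a fibre of $\ol C$, with non-negative degree on every component and positive degree on the core. Then $H^1(M)=0$.
\end{lemma}

\begin{proof}
A rational tree $R$ attached at $x$ has $H^1(R,M(-x))=0$, so we may restrict to the core. There $H^1(M)$ is dual to $H^0(M^{-1})$. A section of $M^{-1}$ vanishes on a component of negative degree and then, as no degree is positive, on each adjacent component in turn.
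\end{proof}

\begin{lemma}\label{l:descent}
Let $g\colon\wt C\to W$ be an $S$-morphism which contracts every disc, with $W$ locally projective over $S$.
\begin{enumerate}
\item Let $S$ be normal. If $g$ factors through $\ol C$ over a dense open subset of $S$, then it does so over $S$. If $\delta=0$ on a dense open subset, then $\tau_*\OO_{\wt C}=\OO_{\ol C}$.
\item For any $S$, a factorisation of $g$ through $\ol C$ is unique, and its existence is a closed condition.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The elliptic singular points lying over the complement of the dense open subset have codimension at least two in $\ol C$. Being flat over a normal base with Cohen--Macaulay fibres, $\ol C$ satisfies Serre's condition $S_2$. Hence functions extend across these points. This gives the second claim. For the first, apply it to the coordinates of $g$ in an affine chart containing the image of a disc.

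(2) The map $\tau$ is an isomorphism over a fibrewise dense open subset of a flat family of reduced curves. So $\OO_{\ol C}\to\tau_*\OO_{\wt C}$ is injective over every base, and factorisations are unique. The functor of factorisations is thus a monomorphism to $S$. It is of finite type, being a fibre of a map between Hom spaces of fixed degree. It satisfies the valuative criterion by (1), so it is a closed immersion.
\end{proof}

In particular, over a logarithmically smooth base $\ol C$ is determined by the topological contraction, and is unaffected by subdivisions inside the disc.

\subsection{Relative geometry: the moduli problem}\label{s:moduli} An \textbf{expansion} $\PP^m[s]$ over $S$ is the logarithmic modification of $(\PP^m,H)\times S$ obtained by subdividing $\mathbb R_{\geq0}$ at \textbf{levels} $0=h_0\leq\dots\leq h_s$, which are local sections of $\ol M_S$. Stable logarithmic maps $f\colon C\to\PP^m[s]$ of genus one with contact orders $\alpha$ are represented by a proper Deligne--Mumford stack with logarithmic structure \cite{Kim}. Such a map sends each vertex to a level. Write $f_B\colon C\to\PP^m$ for the collapsed map, and put
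\[
\delta_F=\min\{\lambda(v): f|_{C_v}\text{ is non-constant}\},\qquad
\delta_B=\min\{\lambda(v): f_B|_{C_v}\text{ is non-constant}\}.
\]
Requiring that these minima exist and be radii defines a logarithmic modification $\wt\VZ_{1,\alpha}(\PP^m|H,d)$ of Kim's stack. It is again proper and Deligne--Mumford. Subdividing $C$ along both circles, we obtain contractions $\tau_F\colon\wt C\to\ol C_F$ and $\tau_B\colon\wt C\to\ol C_B$.

\begin{definition}[\cite{BNR}]
A map \textbf{factors completely} if $f$ factors through $\ol C_F$ and $f_B$ factors through $\ol C_B$. Such maps form the substack $\VZ_{1,\alpha}(\PP^m|H,d)\subseteq\wt\VZ_{1,\alpha}(\PP^m|H,d)$.
\end{definition}

By the choice of radii, both induced maps are non-constant on the core.

\begin{remark}
In \cite{BNR} the radius $\delta_F$ is introduced for subcurves at higher level. If the core is contracted at level zero, then $\delta_F=\delta_B$ in our convention and the two conditions coincide, so nothing extra is imposed.
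\end{remark}

\subsection{Relative geometry: coordinates} To cover the rubber case at the same time, we now allow the $\alpha_i$ to be negative, still with sum $d>0$. Let $\fB$ be the stack over schemes whose objects consist of a logarithmic structure on the base, an $n$-pointed logarithmic curve $C$ of genus one, and a piecewise linear function $\varphi$ with slope $\alpha_i$ on the $i$th leg. We require that $L=\OO(\varphi)$ have degree $d_v\geq0$ on every component, and that the minima
\[
\delta_F=\min\{\lambda(v):\varphi\text{ has a nonzero slope at }v\},\qquad \delta_B=\min\{\lambda(v):d_v>0\}
\]
exist and be radii.

These minima are compatible with generisation, so the requirements are open. This is clear for $\delta_B$. For $\delta_F$, suppose a connected subgraph is collapsed to a vertex at which all slopes vanish. Then all its $d_v$ vanish, so $\varphi$ is harmonic on it, hence constant.

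Sections of characteristic sheaves deform uniquely, so $\fB$ is \'etale over the stack of logarithmic curves with arbitrary logarithmic structure on the base; compare \cite[\S3]{AW} and \cite{MW}. Therefore $\fB$ is logarithmically \'etale over $\fM_{1,n}$, and is logarithmically smooth of dimension $n$. Lemma~\ref{l:descent}(1) has two consequences over $\fB$. First, $\tau_B$ factors through $\tau_F$. Second, since $\varphi$ is pulled back from the base near the disc of radius $\delta_F$, the sheaf
\[L_F=\tau_{F*}L\]
is a line bundle with $\tau_F^*L_F=L$. Over any other base we define $L_F$ by pullback from $\fB$.

Let $\fS$ be the stack of tuples $(b,s_1,\dots,s_m)$, where $b\in\fB$ has $\varphi\geq0$ and the $s_i$ are sections of $L$. Writing $s_0$ for the canonical section, we require:
\begin{enumerate}
\item[(0)] the sections $s_0,\dots,s_m$ have no common zero, so define a map $f_B\colon C\to\PP^m$;
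\item[(F)] the sections $s_1,\dots,s_m$ descend to $L_F$;
\item[(B)] the map $f_B$ factors through $\ol C_B$.
\end{enumerate}
Define $\fS^{\leftrightarrow}$ in the same way, but with $\varphi$ of arbitrary sign and $s_0=0$. All stacks over $\fB$ are given the logarithmic structure pulled back from $\fB$.

\begin{lemma}\label{l:coords}
There is a strict \'etale morphism $\VZ_{1,\alpha}(\PP^m|H,d)\to\fS$.
\end{lemma}

\begin{proof}
A logarithmic map to $(\PP^m,H)$ is the same as a function $\varphi\geq0$ together with sections satisfying (0). The open subset of $\PP^m[s]$ lying exactly at level $h$ is open in the vector bundle $\OO_S(h)^{\oplus m}$. Its preimage in $C$ is the locus $\varphi=h$, and there $f=(s_1,\dots,s_m)$.

Let $v$ be a vertex at level $h$. If all slopes at $v$ vanish, the $s_i$ are regular functions on $C_v$, and $f$ contracts $C_v$. If $a_x\neq0$ for some $x\in C_v$, then $f(x)$ lies outside this open subset, and $f$ does not contract $C_v$. So the two definitions of $\delta_F$ agree. Near the disc of radius $\delta_F$ the function $\varphi$ equals a level, so $f$ factors through $\ol C_F$ exactly when (F) holds.

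The only datum forgotten is the set of levels, which deforms uniquely. Existence of the unique lift to the expansion, transversality, stability, and minimality of the logarithmic structure are open conditions.
\end{proof}

\subsection{Relative geometry: the first section} Let $\fH$ be the stack of pairs $(b,s)$, where $b\in\fB$ and $s$ is a section of $L_F$.

\begin{prop}\label{p:one}
Let $(b,s)$ be a point of $\fH$. Suppose that $s$ is a non-constant rational function on some component $C_v$ with $\lambda(v)=\delta_F$. Then $\fH$ is logarithmically smooth of dimension $n+d$ at $(b,s)$.
\end{prop}

\begin{proof}
Choose a non-special point $p\in C_v$ at which $ds\neq0$. It lies on the core of $\ol C_F$, so $H^1(L_F(p))=0$ by Lemma~\ref{l:vanish}. Let $\fB'$ be a small open neighbourhood of $(b,p)$ in the universal curve; it is smooth and strict over $\fB$. Sections of $L_F(p)$ form a vector bundle $A\to\fB'$ of rank $d+1$, and $\fH\times_\fB\fB'$ is cut out in $A$ by one equation, the vanishing of the residue at $p$. Since $A\to\Log$ is smooth, it suffices to find a first order deformation of $(b,p,s)$ in $A$, with constant logarithmic structure on the base, which changes the residue.

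Take a smooth chart $B\to\fB'$ around $(b,p)$. Choose a relative coordinate $z$ on a neighbourhood $U\subseteq C$ of $p$, with $p=\{z=0\}$. We may assume that $U$ avoids the special points and the discs of radius $\delta_F$, and that the logarithmic structure and $\varphi$ on $U$ are pulled back from $B$. Let $\epsilon^2=0$, and glue $(C\smallsetminus p)[\epsilon]$ to $U[\epsilon]$ by the automorphism
\[g\longmapsto g+\frac{\epsilon}{z}\,\frac{\partial g}{\partial z}\]
of the functions on their overlap. The result is an object $C'$ of $\fB'$ over $B[\epsilon]$, with the logarithmic structure of the base pulled back from $B$.

We have $\tau_{F*}\OO=\OO$ over $B$ by Lemma~\ref{l:descent}(1), and hence over $B[\epsilon]$ by flatness and the five lemma. So the contraction of $C'$ and its line bundle are given by pushforward, which is a local operation. They are therefore the trivial deformations of $\ol C_F$ and $L_F$ away from $p$.

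Now restrict to $b\times\Spec\CC[\epsilon]$, and extend $s$ constantly away from $p$. On $U[\epsilon]$ this extension reads $s+\epsilon z^{-1}\partial s/\partial z$. It is a section of $L_F(p)$ with residue $\epsilon\,(\partial s/\partial z)(p)\neq0$.
\end{proof}

\subsection{Relative geometry: the remaining sections}

\begin{thm}\label{t:smooth}
The stacks $\fS$ and $\fS^{\leftrightarrow}$ are logarithmically smooth of dimension $md+n$.
\end{thm}

\begin{proof}
Fix a point $(b,s_1,\dots,s_m)$ of either stack. Choose a vertex $v$ with $\lambda(v)=\delta_F$ and a point $x\in C_v$ with $a_x\neq0$. Change coordinates, replacing $s_1$ by a general linear combination of $s_0,\dots,s_m$. Then $s_1$ generates $L$ at $x$. It also generates $L$ along the disc of radius $\delta_B$, which $f_B$ sends to a single point. By \eqref{e:slopes} the rational function $s_1|_{C_v}$ has order $-a_x$ at $x$, so is non-constant. Proposition~\ref{p:one} gives a logarithmically smooth neighbourhood $\fH_1\subseteq\fH$ of $(b,s_1)$. Shrinking it, we may assume that $s_1$ trivialises $L$ near every disc of radius $\delta_B$.

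Apply Lemma~\ref{l:descent}(1) over $\fH_1$. It shows that $L_B=\tau_{B*}L$ is a line bundle on $\ol C_B$, whose pullbacks to $\wt C$ and $\ol C_F$ are $L$ and $L_F$. By construction $s_0$ and $s_1$ are sections of $L_B$.

Over any scheme mapping to $\fH_1$, condition (B) says that the functions $s_i/s_1$ descend to $\ol C_B$ near the singular point. This means that $s_2,\dots,s_m$ descend to $L_B$, which also implies (F). A neighbourhood of our point is therefore open in
\[(\ol\pi_*L_B)^{\oplus(m-1)}\longrightarrow\fH_1.\]
By Lemma~\ref{l:vanish} this is a vector bundle of rank $(m-1)d$.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Lemma~\ref{l:descent}(2) the stack is closed in $\wt\VZ_{1,\alpha}(\PP^m|H,d)$, so it is proper and Deligne--Mumford. By Lemma~\ref{l:coords} and Theorem~\ref{t:smooth} it is logarithmically smooth of dimension $md+n$. Its interior is $\Mcal^\circ_{1,\alpha}(\PP^m|H,d)$, which is therefore dense. The map $\ol C_F\to\ol C_B$ is pulled back from $\fB$, and the diagram commutes by uniqueness of factorisations. Every genus one subcurve contains the core, on which the vertical maps are non-constant.
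\end{proof}

\subsection{Rubber variants} Let $\PP=\PP_H(\OO(1)\oplus\OO)$. The complement of its two distinguished sections is $\mathbb A^m\smallsetminus0$. A logarithmic map to an expansion of $\PP$ is thus given by levels, a function $\varphi$ of arbitrary sign, and sections $s_1,\dots,s_m$ of $\OO(\varphi)$ with no common zero. For rubber maps we may translate the lowest level to zero, after which the $s_i$ are defined up to a common scalar.

Let $\VZ^{\leftrightarrow}_{1,\alpha}(\PP,d)$ be the stack of aligned rubber maps which factor completely. The proof of Lemma~\ref{l:coords} shows that a $\mathbb G_m$-torsor over it is strict and \'etale over $\fS^{\leftrightarrow}$. Arguing as for Theorem A, we obtain:

\begin{cor}\label{c:rubber}
The stack $\VZ^{\leftrightarrow}_{1,\alpha}(\PP,d)$ is proper and logarithmically smooth of dimension $md+n-1$. Its interior consists of the maps $f\colon C\to H$ from smooth curves with $f^*\OO(1)\cong\OO(\sum\alpha_ix_i)$. \qed
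\end{cor}

\section{Contact orders and the theta divisor}\label{s:two}

\noindent On a smooth curve, the condition $f^*H=\sum\alpha_ix_i$ can be imposed in two steps. The first asks that $f^*\OO(1)\cong\OO(\sum\alpha_ix_i)$, which defines a divisor. The second asks that $s_0$ lie in the line spanned by the canonical section, which is a linear condition. We extend both steps over the boundary. Chow groups have rational coefficients.

\subsection{Absolute geometry} Let $\fM$ be the stack of $n$-pointed prestable genus one curves whose components carry degrees $d_v\geq0$ with sum $d$, such that components of degree zero are stable. It is of finite type and \'etale over $\fM_{1,n}$. Let $\fM^\cen\to\fM$ be the logarithmic modification on which $\delta=\delta_B$ is a radius. It is smooth, because its characteristic monoids are free. Their generators are the lengths of the core edges, the gaps between consecutive values $\lambda(v)\leq\delta$, and the lengths of the parts of edges outside the circle.

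Let $\fP\to\fM^\cen$ be the stack of globally generated line bundles $\Lcal$ on $\ol C$, with degrees $d_v$ on the old components and degree zero on the new ones. This morphism is smooth. We also write $\Lcal$ for the induced line bundle on $C$. By Lemma~\ref{l:vanish},
\[\Vcal=\ol\pi_*\Lcal\]
is a vector bundle of rank $d$ on $\fP$. The absolute spaces $\VZ_{1,n}(\PP^m,d)$ and $\VZ_{1,n}(H,d)$ of \cite{RSPW} parametrise maps from $\ol C$, so they are open in $\Vcal^{\oplus(m+1)}$ and $\Vcal^{\oplus m}$ respectively. Collapsing and stabilising sends the relative space to the former and the rubber space to the latter.

Let $\EE=\pi_*\omega_\pi$. An \textbf{arc} will mean a family over $\CC[\![t]\!]$ with smooth generic fibre. Its tropical curve has integer edge lengths, and subdividing into edges of length one gives the dual graph of its regular model.

\begin{lemma}\label{l:hodge}
Let $\tau$ be the contraction for a radius $\rho$. Over an arc, $R^1\tau_*\OO$ has length $\rho$. Over a logarithmically smooth base, $R^1\ol\pi_*\OO\cong\EE^\vee(-\rho)$.
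\end{lemma}

\begin{proof}
Over an arc, the Leray sequence identifies $R^1\tau_*\OO$ with the cokernel of the map of line bundles $R^1\ol\pi_*\OO\to\EE^\vee$. For both claims it suffices to show that this map vanishes to order $\rho$ on every arc. Its dual is the map $H^0(\omega_C)\to H^0(\omega_{\ol C})$ which is the identity on the generic fibre.

Let $\eta$ and $\ol\eta$ be generators of these modules. Each is nonzero along every component of the core of its own special fibre. On the regular model, the divisor of $\eta$ is vertical, and by adjunction it has the same multidegree as $\sum\lambda(v)C_v$. The two divisors agree on the core, so they are equal. Comparing $\eta$ with $\ol\eta$ along a component with $\lambda=\rho$ gives $\eta=t^\rho\ol\eta$, up to a unit.
\end{proof}

\subsection{A subdivision}\label{s:subdivision} Fix $\alpha\in\Z^n$ with sum $d$. On a tropical curve of $\fM$, we seek a piecewise linear function $\varphi$ with slope $\alpha_i$ on the $i$th leg, whose outgoing slopes at each vertex $v$ sum to $d_v$. It is unique up to a constant if it exists. The slopes off the cycle are forced. The slopes $a_e$ around the cycle are forced up to adding a common integer, and must satisfy $\sum a_e\operatorname{length}(e)=0$, which leaves finitely many possibilities. So $\varphi$ exists on a finite union of rational cones.

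Every subdivision can be refined, constructively, by a sequence of blowups along smooth strata \cite{DCP,MPS}. Choose such a sequence $\fM'\to\fM$ which factors through $\fM^\cen$, such that this union of cones becomes a subcomplex, on each cone of which the values $\varphi(v)$ are totally ordered. Normalise $\varphi$ by $\min_v\varphi(v)=0$. The subcomplex defines an open substack $\fU\subseteq\fM'$ with a strict map to $\fB$. This map is \'etale, as both stacks are logarithmically \'etale over $\fM_{1,n}$.

We define boundary divisors $\mu$ and $\vartheta$ on $\fM'$ by giving their coefficients on each ray. Take the tropical curve at the primitive generator of the ray, subdivided into edges of length one. It determines the intersection numbers of vertical divisors $Z=\sum z_vC_v$ with each other and with the canonical class $K$. Let $\mathbf n$ be the multidegree $v\mapsto d_v-\sum_{x_i\in C_v}\alpha_i$. There are two cases.
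\begin{enumerate}
\item[(i)] If $\varphi$ exists, put $Z=\sum\varphi(v)C_v$, which has multidegree $\mathbf n$. Put $\kappa=\delta_F$ and $\mu=\varphi(v_1)$, where $v_1$ is the vertex carrying $x_1$.
\item[(ii)] Otherwise the core is a cycle. The Jacobian of the graph is then that of the cycle, and its elements are differences of two vertices of the cycle. Choose $Z$ of multidegree $\mathbf n-(v-w)$, with $v\neq w$ on the cycle. Put $\kappa=\mu=0$.
\end{enumerate}
In both cases set
\begin{equation}\label{e:vartheta}
\vartheta=\tfrac12Z\cdot(Z+K)-\mathbf n\cdot Z+\kappa.
\end{equation}

\subsection{The theta divisor} Let $\fP'=\fP\times_{\fM^\cen}\fM'$, and let $N=\Lcal(-\sum\alpha_ix_i)$ on the nodal curve $C$. With $H_i=x_i^*c_1(\Lcal)$, define
\[
\Theta=-c_1(R\pi_*N)=-c_1(R\pi_*\Lcal)+\sum_i\Big(\alpha_iH_i+\binom{\alpha_i}{2}\psi_i\Big),\qquad
\Psi=H_1+\alpha_1\psi_1-\mu.
\]
Let $\fD\subseteq\fP'$ be the closure of the locus where $C$ is smooth and $N$ is trivial.

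\begin{prop}\label{p:theta}
The divisor $\fD$ has class $\Theta-\vartheta$.
\end{prop}

\begin{proof}
The complex $R\pi_*N$ has rank zero, so its determinant gives a section $\theta$ of a line bundle of class $\Theta$. The theta divisor of a smooth genus one curve is the reduced origin of its Jacobian, so $\theta$ cuts out $\fD$ over the interior. It remains to show that $\theta$ vanishes to order $\vartheta$ along each boundary divisor of $\fP'$.

Take an arc meeting this divisor transversely at a general point $y\notin\fD$, and pass to its regular model. For a degree zero line bundle $M$ which is nontrivial on the generic fibre, we have $H^0(M)=0$; let $h(M)$ be the length of $H^1(M)$. The order of $\theta$ is $h(N)$. Adding a fibre to $Z$ does not change \eqref{e:vartheta}, so we may assume $Z$ is effective. Riemann--Roch on $Z$ gives
\[h(N)=h(N(-Z))-\chi(N|_Z)=h(N(-Z))+\tfrac12Z\cdot(Z+K)-\mathbf n\cdot Z.\]
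We must show that $h(N(-Z))=\kappa$.

In case (ii), a section of $N(-Z)$ on the special fibre vanishes on $C_w$. It then vanishes along both sides of the cycle, so at two points of $C_v$, and so everywhere. Hence $h(N(-Z))=0$.

In case (i), $N(-Z)$ is the pullback of the line bundle $N_F=\Lcal\otimes L_F^{-1}$ on $\ol C_F$, which has multidegree zero. Suppose $N_F$ were trivial on the special fibre. A set of generating sections of $\Lcal$ would then lift $y$ to $\fS^{\leftrightarrow}\times_\fB\fU$, for a suitable $m$. By Theorem~\ref{t:smooth} this stack has dense interior, and its map to $\fP'$ sends the interior into $\fD$. This contradicts $y\notin\fD$. So $N_F$ is nontrivial on the special fibre, and has no cohomology. By the Leray sequence $h(N(-Z))$ is the length of $R^1\tau_{F*}\OO$, which is $\delta_F$ by Lemma~\ref{l:hodge}.
\end{proof}

\subsection{The relative and rubber classes} Let $\fD^\nu$ be the normalisation of $\fD$.

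\begin{lemma}\label{l:line}
Suppose that all $\alpha_i\geq0$. On $\fD^\nu$ there is a line subbundle $\ell\subseteq\Vcal$ with $c_1(\ell)=\Psi$, which over the interior consists of the sections vanishing on $\sum\alpha_ix_i$.
\end{lemma}

\begin{proof}
Every point of $\fD$ is the centre of an arc in $\fD$. On the regular model of this arc, $N$ is the line bundle of a vertical divisor, whose coefficients provide a function $\varphi$ as in \S\ref{s:subdivision}. Thus $\fD$ lies over $\fU$.

Over $\fD^\nu$, the line bundle $\Lcal(-\varphi)$ has multidegree zero and is trivial on the general fibre. The multidegree zero Picard scheme of a nodal curve is separated, so $\Lcal\cong\OO(\varphi)\otimes\pi^*\ell$ for some line bundle $\ell$. Since $\varphi\geq0$, the canonical section gives a map $\ell\to\pi_*\Lcal$, and $\pi_*\Lcal=\Vcal$ by Lemma~\ref{l:descent}(1). This map is nonzero at every point, because every fibre has a component with $\varphi(v)=0$. Pulling back along $x_1$ gives $H_1=\mu-\alpha_1\psi_1+c_1(\ell)$.
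\end{proof}

Write $p$ for $\fM'\to\fM^\cen$ and for its base changes.

\begin{thm}\label{t:classes}
The fundamental class of $\VZ^{\leftrightarrow}_{1,\alpha}(\PP,d)$ pushes forward to $p_*(\Theta-\vartheta)$ in $\VZ_{1,n}(H,d)$. If all $\alpha_i\geq0$, the fundamental class of $\VZ_{1,\alpha}(\PP^m|H,d)$ pushes forward to
\[p_*\Big((\Theta-\vartheta)\cdot\sum_{j=0}^{d-1}(-\Psi)^j\,c_{d-1-j}(\Vcal)\Big)\quad\text{in }\VZ_{1,n}(\PP^m,d).\]
\end{thm}

\begin{proof}
By Theorem A and Corollary~\ref{c:rubber}, each pushforward is the class of the closure of the interior. Both absolute spaces are smooth over $\fP$, and smooth pullback commutes with closure. The first claim is therefore Proposition~\ref{p:theta}.

For the second, $\VZ_{1,n}(\PP^m,d)\times_\fP\fD^\nu$ is open in the bundle $\Vcal^{\oplus(m+1)}$ over $\fD^\nu$. On it, $s_0$ induces a regular section of $\Vcal/\ell$, whose zero locus is open in the subbundle $\ell\oplus\Vcal^{\oplus m}$. In this zero locus, the points with $C$ smooth and $s_0\neq0$ are dense, and they form $\Mcal^\circ_{1,\alpha}(\PP^m|H,d)$. The required class is thus the pushforward of $c_{d-1}(\Vcal/\ell)$. Now apply Lemma~\ref{l:line}, Proposition~\ref{p:theta} and the projection formula.
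\end{proof}

\section{The reconstruction algorithm}\label{s:three}

\noindent Embed $X\subseteq\PP^m$ so that $Y=X\cap H$, and fix a curve class $\beta$ with $d=Y\cdot\beta>0$. No map of degree zero is non-constant on the core, so this loses nothing. The degree zero terms which serve as the base case in \cite{BNR} are integrals over moduli spaces of curves, and will not be needed.

\subsection{Virtual classes and invariants} Let $T\to\fM$ be a logarithmic stack with a radius $\rho$ whose discs have degree zero. Consider the stack of maps $f\colon\ol C\to X$ over $T$, of class $\beta$ and with the prescribed degrees on components. It is closed in $\ol\Mcal_{1,n}(X,\beta)\times_\fM T$ by Lemma~\ref{l:descent}(2). The perfect obstruction theory $(R\ol\pi_*f^*T_X)^\vee$ defines a virtual pullback $\vir_\rho$ from cycles on $T$ to cycles on this stack. It commutes with projective pushforward, Chern classes and Gysin maps in $T$ \cite{BF,Man}.

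The ordinary virtual class is $\vir_0[\fM]$. The \textbf{reduced} class of \cite{RSPW} is $\vir_\delta[\fM^\cen]$, and lives on $\VZ_{1,n}(X,\beta)$. We write
\[\Rcal=R\pi_*f^*\OO(Y),\qquad\Vcal=R\ol\pi_*f^*\OO(Y).\]
For $\rho=0$ these agree. For $\rho=\delta$ the second is the vector bundle of \S\ref{s:two}. We use the functoriality of virtual classes in the following form \cite{KKP,Man}.
\begin{enumerate}
\item[(V)] Let $M_1\subseteq M_2$ be the zero locus of a section of a vector bundle $F$. Suppose that their obstruction theories form a triangle with $F^\vee[1]$, compatibly with the triangle of cotangent complexes. Then the virtual class of $M_1$ pushes forward to $e(F)$ times that of $M_2$.
\end{enumerate}

Following \cite{BNR}, the relative virtual class of $(X,Y)$ is the refined intersection of $\vir_\delta[\fM^\cen]$ with $[\VZ_{1,\alpha}(\PP^m|H,d)]$ over the smooth stack $\VZ_{1,n}(\PP^m,d)$. The rubber class is obtained in the same way from the reduced class of $Y$ and $[\VZ^{\leftrightarrow}_{1,\alpha}(\PP,d)]$, over $\VZ_{1,n}(H,d)$.

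As in \cite[\S5.1]{BNR}, curve classes are taken in $X$, and the \textbf{insertions} $\gamma$ in all three theories are pulled back from $\ol\Mcal_{1,n}(X,\beta)$. They are products of evaluation classes from $H^*(X)$ and of psi classes, possibly pulled back along maps forgetting markings. Such a pullback differs from the usual psi class by boundary divisors of $\fM$.

\begin{cor}\label{c:integrands}
Each invariant in Theorem B is an integral over $\vir_\delta[\fM']$. The integrands are, respectively,
\[
\gamma\,c_d(\Vcal),\qquad
\gamma\,(\Theta-\vartheta)\sum_{j=0}^{d-1}(-\Psi)^jc_{d-1-j}(\Vcal),\qquad
\gamma\,(\Theta-\vartheta)\,c_d(\Vcal).
\]
In the first case $\fM'\to\fM$ may be any sequence of blowups along smooth strata which factors through $\fM^\cen$.
\end{cor}

\begin{proof}
Among maps $\ol C\to X$, those landing in $Y$ form the zero locus of $s_0\in\Vcal$. The normal sequence of $Y\subseteq X$ supplies the triangle in (V). So over $\fM'$ the reduced class of $Y$ pushes forward to $c_d(\Vcal)\cap\vir_\delta[\fM']$, which gives the first integrand. The others follow from Theorem~\ref{t:classes}, because refined intersection commutes with proper pushforward and $p^!\vir_\delta[\fM^\cen]=\vir_\delta[\fM']$.
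\end{proof}

\subsection{Varying the radius} Give $\PP^1$ the logarithmic structure at $0$, with tropical coordinate $u$. Let $\fW\to\fM'\times\PP^1$ be the logarithmic modification obtained by subdividing the $u$-axis at the values $\lambda(v)\leq\delta$. On $\fW$ the function
\[\rho=\min(u,\delta)\]
is a radius. The fibre $\fW_\infty$ over $\infty$ is a copy of $\fM'$, with $\rho=0$. The fibre over $0$ contains a copy $\fW_0$ of $\fM'$, corresponding to the $u$-axis, with $\rho=\delta$. Its other components $E$ are indexed by a ray of $\fM'$ together with a nonzero value $m_E=\lambda(v)\leq\delta$ at the primitive generator. The multiplicity of $E$ is $m_E$, so
\begin{equation}\label{e:rational}
[\fW_\infty]=[\fW_0]+\sum_Em_E[E].
\end{equation}
On each $E$ the radius $\rho$ is everywhere nonzero, so $\ol C$ has an elliptic singularity in every fibre. We now show that these components contribute only genus zero invariants.

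Replace $E$ by its normalisation. Let $\Gamma$ be the dual graph of its general nodal curve, and let $\fM_\Gamma$ be the normalised closure of the corresponding stratum of $\fM$. Then $E$ maps to $\fM_\Gamma$. Over $\fM_\Gamma$, the curve $C$ splits along nodes into rational tails and a genus one family of degree zero, namely the closure of the general core. Discard the latter, and glue the tails transversely at a single point $q$. This gives a family $C^\dagger$ of genus zero. Maps from $C$ to $X$ with the prescribed degrees are the same as maps from $C^\dagger$. Let $\vir_\dagger$ be the virtual pullback defined by the obstruction theory of $C^\dagger$. Put $\Qcal=\EE^\vee(-\rho)$.

\begin{lemma}\label{l:genuszero}
The class $\vir_\rho[E]$ pushes forward to $e(\ev_q^*T_X\otimes\Qcal)\cap\vir_\dagger[E]$. On the stack of maps from $\ol C$ over $E$ we have, in $K$-theory,
\[\Vcal=\Rcal_E:=\Rcal+\ev_q^*\OO(Y)\otimes(\EE^\vee-\Qcal).\]
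\end{lemma}

\begin{proof}
Let $G$ be the genus zero family over $E$ obtained from $\wt C$ in the way $C^\dagger$ was obtained from $C$. It maps to $C^\dagger$, and $\tau$ induces a map $\nu\colon G\to\ol C$. On each fibre, $H^1(\OO_G)=0$ forces $R^1\nu_*\OO_G=0$. Hence $G'=\Spec\nu_*\OO_G$ is flat over $E$ and commutes with base change \cite[Corollary 1.5]{Kn}. The maps $G\to C^\dagger$ and $G\to G'$ contract only rational subcurves of degree zero, and for both the derived pushforward of $\OO$ is $\OO$. So $C^\dagger$ and $G'$ have the same maps to $X$ and the same obstruction theory.

The map $\OO_{\ol C}\to\OO_{G'}$ is injective on each fibre. Its cokernel has length one, since the genus drops by one. The cokernel is therefore a line bundle on $E$, supported at $q$. The long exact sequence identifies it with $R^1\ol\pi_*\OO_{\ol C}$, which is $\Qcal$ by Lemma~\ref{l:hodge} applied on $\fW$. We obtain
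\begin{equation}\label{e:pinch}
0\to\OO_{\ol C}\to\OO_{G'}\to\Qcal\to0.
\end{equation}
The ideal $I$ of $q$ in $\ol C$ annihilates $\Qcal$, so it is also an ideal of $\OO_{G'}$, and $\OO_{G'}/I=\OO_E\oplus\Qcal$. The fibres of this algebra are local, because $\nu$ has connected fibres. As $E$ is reduced, $\Qcal$ is an ideal of square zero in it.

A map $G'\to X$ thus descends to $\ol C$ exactly when its restriction to $\Spec(\OO_E\oplus\Qcal)$ factors through the base. This is the vanishing of a section of $\ev_q^*T_X\otimes\Qcal$. The obstruction theory of a space of maps is functorial in the source, so tensoring \eqref{e:pinch} with $f^*T_X$ gives the triangle required in (V), just as the normalisation sequence does for a node in \cite{Beh}. This proves the first claim.

For the second, let $\Rcal^\dagger$ be the derived pushforward of $f^*\OO(Y)$ from $C^\dagger$. Then $\Vcal=\Rcal^\dagger-\ev_q^*\OO(Y)\otimes\Qcal$ by \eqref{e:pinch}, while $\Rcal=\Rcal^\dagger-\ev_q^*\OO(Y)\otimes\EE^\vee$ by the splitting of $C$.
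\end{proof}

\begin{thm}\label{t:compare}
Let $\xi(\Vcal)$ be a polynomial in insertions, boundary divisors of $\fM'$, and Chern classes of $\Rcal$ and $\Vcal$. Then
\begin{equation}\label{e:compare}
\int_{\vir_\delta[\fM']}\xi(\Vcal)=\int_{\vir_0[\fM']}\xi(\Rcal)-\sum_Em_E\int_{\vir_\dagger[E]}e(\ev_q^*T_X\otimes\Qcal)\,\xi(\Rcal_E).
\end{equation}
\end{thm}

\begin{proof}
The stack of maps $\ol C\to X$ over $\fW$ is proper, and $\xi(\Vcal)$ is defined on all of it. Apply $\vir_\rho$ to \eqref{e:rational}, integrate $\xi(\Vcal)$, and use Lemma~\ref{l:genuszero}.
\end{proof}

\subsection{Structure of the algorithm} No elliptic singularities appear on the right of \eqref{e:compare}. That side is evaluated by two standard recursive procedures.

\begin{enumerate}
\item[(P)] \emph{Pushforward along blowups of strata} \cite{MPS,PRSS}. Consider a sequence of blowups of a normal crossings pair along smooth strata, and a normalised closed stratum upstairs which dominates a stratum $F$ downstairs. A monomial in boundary divisors on the former pushes forward to an explicit combination of substrata of $F$, decorated by Chern classes of their normal line bundles. One proceeds a blowup at a time. Up to finite \'etale covers, each new stratum is a blowup of an old one along substrata, or the projectivisation of a sum of normal line bundles, and the Segre class formula applies. On $\fM$, the normal line bundle at a node has first Chern class $-\psi'-\psi''$.

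\item[(R)] \emph{Riemann--Roch and splitting} \cite{Beh,CG,FP}. Consider the integral, against an ordinary virtual class of $X$ of genus $g$, of a polynomial in insertions, psi-decorated strata and Chern classes of $\Rcal$ and $\EE$. Grothendieck--Riemann--Roch removes the Chern characters one at a time, and the splitting axiom removes the strata. The result is an explicit expression in ordinary descendant invariants of $X$ of genus at most $g$.
\end{enumerate}

\begin{proof}[Proof of Theorem B]
There are three steps.\smallskip

\noindent\textbf{Step 1: the terms indexed by $E$.} Dominate $\fW$ by a sequence of blowups of $\fM\times\PP^1$ along smooth strata, and replace $E$ by its strict transform. The integrand is a polynomial in boundary divisors, including $\rho$, whose coefficients are defined on the stack of maps over $\fM_\Gamma$. Use (P) to push the boundary monomials forward to $\fM_\Gamma\times\{0\}$.

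By the splitting axiom, $\vir_\dagger[\fM_\Gamma]$ is, up to automorphisms of $\Gamma$, the product of a stratum of some $\ol\Mcal_{1,k}$ with genus zero virtual classes of $X$, glued along diagonals. The class $\Rcal$ splits into the corresponding classes of the tails and terms in $\ev_q^*\OO(Y)$ and $\EE$. So (R), in genus zero, expresses each term through genus zero invariants of $X$ and tautological integrals on $\ol\Mcal_{1,k}$. The latter follow from the string and dilaton equations.\smallskip

\noindent\textbf{Step 2: the ordinary genus one invariants of $X$.} Take $\xi=\gamma$ in \eqref{e:compare}. The left side is a reduced invariant of $X$, and the first term on the right is the corresponding ordinary invariant. By Step 1, this computes all ordinary genus one descendant invariants of $X$ of positive degree from the given data. Those of degree zero are classical integrals on $\ol\Mcal_{1,n}\times X$.\smallskip

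\noindent\textbf{Step 3: the invariants of the theorem.} Take for $\xi$ one of the integrands of Corollary~\ref{c:integrands}. It has the required form by the formulas for $\Theta$ and $\Psi$. Procedures (P) and (R) express the first term on the right of \eqref{e:compare} through ordinary invariants of $X$ of genus at most one, which are known by Step 2. The other terms are known by Step 1. The left side is the invariant we want.
\end{proof}

\begin{example}
As a check on \eqref{e:compare}, let $X$ be a threefold and $n=0$. Suppose that $d=1$ and that $\beta$ is represented by a single line, with normal bundle $\OO(-1)^{\oplus2}$. The reduced space is empty, and we may take $\fM'=\fM$. There is one component $E$, with $m_E=1$, and $\vir_\dagger[E]$ is the class of a $\PP^1$-bundle over $\ol\Mcal_{1,1}\times\PP^1$. Put $\zeta=-\rho|_E$ and $\lambda_1=c_1(\EE)$, and let $\psi$ be the cotangent class of the line. Then $\zeta^{j+1}$ pushes forward to $(\lambda_1+\psi)^j$, and the ordinary genus one invariant is
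\[\int(\zeta-\lambda_1)^3=-\int_{\ol\Mcal_{1,1}\times\PP^1}\lambda_1\psi=\frac1{12}.\]
This is the known contribution of a rigid line \cite{FP}.
\end{example}

\end{document}
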